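\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\def\bR{\mathbb{R}}
\def\bC{\mathbb{C}}
\def\rd{\bR^d}
\def\cH{\mathcal{H}}
\def\cS{\mathcal{S}}
\def\cP{\mathcal{P}}
\def\cN{\mathcal{N}}
\def\FM{\mathcal{FM}}
\def\Sjo{M^{\infty,1}}
\def\HS{\mathrm{HS}}
\def\vp{\varphi}
\def\veps{\varepsilon}
\def\lan{\langle}
\def\ran{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ran}{Ran}

\begin{document}

\title[Sharp criteria for Fresnel integrability]{Sharp criteria for Fresnel integrability in finite and infinite dimension}
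\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mazzucchi, Nicola and Trapasso proved that every function in the Sj\"ostrand class $\Sjo(\rd)$ is Fresnel integrable. We prove the sharp form of this theorem on a Hilbert space. To each Gaussian window $e^{-Qx\cdot x/2}$ we attach a Sj\"ostrand class. All its elements are Fresnel integrable in the sense of Elworthy and Truman if and only if $Q$ is Hilbert--Schmidt, and the integral then has norm $\det(I+\hbar^2Q^2)^{1/4}$. The continuity condition in the definition of the class is necessary as well as sufficient for the integrals to exist and have the correct semiclassical limit. In finite dimension we characterize all Fresnel integrable functions through their Gabor transform, and we determine which weighted modulation spaces consist of such functions. Finally, we construct Feynman path integrals on the Cameron--Martin space for potentials and initial data of Sj\"ostrand regularity.
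\end{abstract}
\maketitle

\section{Introduction}

\subsection{Fresnel integrable functions}
Let $E$ be a Euclidean space of dimension $n$ and let $\hbar>0$. The \emph{Fresnel integral} of $f\colon E\to\bC$ is
\begin{equation}\label{eq-def}
\widetilde{\int_E} e^{\frac{i}{2\hbar}|x|^2}f(x)\,dx\coloneqq\lim_{\veps\downarrow0}\,(2\pi i\hbar)^{-n/2}\int_E e^{\frac{i}{2\hbar}|x|^2}f(x)\vp(\veps x)\,dx,
\end{equation}
provided that the limit exists and is the same for all $\vp\in\cS(E)$ with $\vp(0)=1$.

Now let $\cH$ be a real separable Hilbert space. By an \emph{exhaustion} we mean an increasing sequence $(P_k)$ of finite rank orthogonal projections converging strongly to $I$. Following Elworthy and Truman \cite{ELT} (see also \cite{AlBr}), a function on $\cH$ is \emph{Fresnel integrable} if, for every exhaustion, its Fresnel integrals over $P_k\cH$ exist for large $k$ and converge to a limit that does not depend on the exhaustion.

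The classical integrable class is the algebra $\FM(\cH)$ of Fourier transforms of complex measures, possibly multiplied by a trace class quadratic phase \cite{AlHKMa,ELT,AlBr}. Some analytic integrands can be treated by rotating the contour of integration \cite{AlMa,AlCaMa}. The description of all integrable functions is recorded as an open problem, even in finite dimension, in \cite{AlCaMa,MNT}.

The work closest to ours is that of Mazzucchi, Nicola and Trapasso \cite{MNT}. Their main theorem states that the Sj\"ostrand class $\Sjo(\rd)$ of \cite{Sjo}, which is larger than $\FM(\rd)$, consists of Fresnel integrable functions. They also compute the norm of the integral for Gaussian windows. In infinite dimension they work with the coordinate projections of $\bR^\infty$. They prove convergence along this exhaustion for norm limits of cylinder functions, for $\FM(\ell^2)$, and for the functions $h(k\cdot x)$ with $h\in\Sjo(\bR)$ and $k\in\ell^2$. They also observe that very simple functions are not norm limits of their cylindrical approximations.

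\subsection{The finite dimensional problem}
We show that the Fresnel integrability of $f\in\cS'(\rd)$ is decided by the restriction of its Gabor transform to the antidiagonal of phase space. Theorem \ref{thm-char} gives a necessary and sufficient condition in terms of the Bochner--Riesz means of this restriction. We also find that, for $\hbar=1$, a weighted modulation space $M^{p,q}_m$ consists of Fresnel integrable elements exactly when $1/m(-\xi,\xi)\in L^{q'}(\rd)$.

The existence of \eqref{eq-def} means that the Fourier transform of $e^{i|x|^2/2\hbar}f$ has a value at the origin in the sense of \L ojasiewicz \cite{Loj}. In one variable such values were characterized through Ces\`aro means by Vindas and Estrada \cite{VE}. Our proof uses Tauberian arguments of the kind developed in \cite{PV}.

\subsection{The Sj\"ostrand class of a Hilbert space}
Our principal results concern infinite dimension. Given a positive operator $Q$, let $\|f\|_Q$ be the supremum of the Sj\"ostrand norms, with window $e^{-Qx\cdot x/2}$, of the finite dimensional restrictions of $f$. We define $\Sjo_Q(\cH)$ by two requirements: $\|f\|_Q<\infty$, and the Gaussian averages of $f$ tend pointwise to $f$ as their covariance tends to zero. No approximation by cylinder functions is assumed. If $Q$ is Hilbert--Schmidt, we prove that every such $f$ is Fresnel integrable and
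\[
\Big|\widetilde{\int_\cH} e^{\frac{i}{2\hbar}|x|^2}f(x)\,dx\Big|\le\det(I+\hbar^2Q^2)^{1/4}\|f\|_Q .
\]
The constant and the condition on $Q$ are optimal.

Boundedness of the approximating integrals follows from \cite{MNT}, so the issue is their convergence. The key is a dimension-free inequality (Proposition \ref{prop-key}) which turns pointwise continuity of the heat flow into continuity in norm. It plays the role that the Minlos--Sazonov theorem for signed measures \cite{Sha,Smo} plays for $\FM(\cH)$, and we borrow from that theory the idea of testing a spectrum against Gaussians. We then pass from heat to Schr\"odinger evolution by analytic continuation, an idea going back to Cameron \cite{Cam}.

Our dimension-free bounds also apply to path integrals. Sj\"ostrand potentials were treated in \cite{NT} by means of the Trotter formula. Here we obtain the path integral as a Fresnel integral, with convergence along every exhaustion of the space of paths.

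\subsection*{Summary of the main results}
\begin{enumerate}
\item Theorem \ref{thm-char} characterizes Fresnel integrability on $\rd$, and Corollary \ref{cor-mod} settles the whole scale $M^{p,q}_m$, $1\le p,q\le\infty$.
\item Theorem \ref{thm-main} identifies $\Sjo_Q(\cH)$, among the functions with $\|f\|_Q<\infty$, as the class on which the Fresnel integrals exist and have the correct limit as $\hbar\downarrow0$.
\item Theorem \ref{thm-sharp} gives the Hilbert--Schmidt threshold and the exact norm.
\item Theorem \ref{thm-path} extends the path integral formula of \cite{ELT} from $\FM(\rd)$ to $\Sjo(\rd)$.
\end{enumerate}
In infinite dimension we do not characterize the integrable functions with $\|f\|_Q=\infty$.

\section{Preliminary materials}

\subsection{Notation}
Inner products are denoted by a dot, and $\lan\cdot,\cdot\ran$ is the bilinear pairing of $\cS'$ and $\cS$. The letters $E,G$ stand for finite dimensional spaces. If $E\subset\cH$, then $P_E$ is the orthogonal projection onto $E$ and $Q_E=P_EQ|_E$. All operators are bounded, and $\cP$ is the cone of positive semidefinite operators of finite rank. We write
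\[
\hat\sigma(x)=\int e^{i\xi\cdot x}d\sigma(\xi),\qquad g_Q(y)=e^{-Qy\cdot y/2},\qquad \vp_\veps(x)=\vp(\veps x).
\]
For $C\in\cP$, let $\cN_C$ be the centered Gaussian measure with covariance $C$, so that $\widehat{\cN_C}=g_C$. If $C>0$ on $E$, its density is $p_C$. The heat operator is
\[
H_Cf(x)=\int f(x+y)\,d\cN_C(y).
\]

\subsection{Sj\"ostrand norms with Gaussian windows}
For $Q>0$ on $E$, $n=\dim E$ and $f\in\cS'(E)$, we normalize the Gabor transform as
\[
V_Qf(x,\xi)=(2\pi)^{-n}\int_E f(x+y)g_Q(y)e^{-i\xi\cdot y}\,dy .
\]

\begin{definition}
Let $Q\ge0$ on $E$ and $f\colon E\to\bC$. Then $\|f\|_Q\in[0,\infty]$ is the infimum of the masses of the finite positive measures $\nu$ such that, for every $x\in E$,
\[
f(x+\cdot)\,g_Q=\hat\mu_x\quad\text{for some complex measure $\mu_x$ with }|\mu_x|\le\nu .
\]
For $Q\ge0$ on $\cH$ and $f\colon\cH\to\bC$ we set $\|f\|_Q=\sup_{E\subset\cH}\|f|_E\|_{Q_E}$.
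\end{definition}

A function of finite norm on $E$ is bounded and continuous. If $Q>0$, then $d\mu_x=V_Qf(x,\xi)d\xi$. Since $V_Qf$ is continuous, we get, for bounded continuous $f$,
\begin{equation}\label{eq-norm}
\|f\|_Q=\int_E\sup_{x\in E}|V_Qf(x,\xi)|\,d\xi .
\end{equation}
This is the norm of $\Sjo(E)$ used in \cite{MNT}, where the matrix of the window is our $\hbar Q$.

\begin{lemma}\label{lem-norm}
The following properties hold.
\begin{enumerate}
\item[(i)] $\|f(K\,\cdot\,+b)\|_{K^*QK}\le\|f\|_Q$ for every operator $K$ between Hilbert spaces and every vector $b$. In particular $\|f|_E\|_{Q_E}$ increases with $E$.
\item[(ii)] $\|f_1f_2\|_{Q_1+Q_2}\le\|f_1\|_{Q_1}\|f_2\|_{Q_2}$.
\item[(iii)] $\|f\|_\infty\le\|f\|_{Q'}\le\|f\|_Q$ if $Q\le Q'$. Moreover $\|\hat\sigma\|_Q\le|\sigma|(\cH)$ and $\|H_Cf\|_Q\le\|f\|_Q$.
\item[(iv)] On $E$, let $Q_j\to Q>0$, and let $f_j,f$ be uniformly bounded continuous functions with $f_j\to f$ locally in measure. Then $\|f\|_Q\le\liminf_j\|f_j\|_{Q_j}$.
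\end{enumerate}
\end{lemma}

\begin{proof}
We argue in finite dimension; the statements on $\cH$ follow by restriction to large subspaces. For (i), push $\mu_{Kx+b}$ and $\nu$ forward by $K^*$. For (ii), convolve the measures attached to the two factors. In (iii), use $f(x)=\hat\mu_x(0)$, and then (ii) together with $\|1\|_{Q'-Q}=1$. For $\hat\sigma$ take $\nu=|\sigma|*\cN_Q$, and for $H_Cf$ average $\mu_{x+y}$ in $y$. In (iv), $V_{Q_j}f_j\to V_Qf$ pointwise, so Fatou's lemma applies to \eqref{eq-norm}.
\end{proof}

\subsection{A formula for Schr\"odinger multipliers}
For a symmetric operator $A$ on $E$, let $S_A$ be the Fourier multiplier on $\cS'(E)$ with symbol $e^{-iA\xi\cdot\xi/2}$. The eigenvalues $\lambda_j$ of $QA$ are real, and $\det(I-iQA)^{1/2}$ denotes the product of the principal roots $(1-i\lambda_j)^{1/2}$. Formula \eqref{eq-parseval} below is suggested by the chirped dual windows in the proof of \cite[Theorem 4.1]{MNT}.

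\begin{lemma}\label{lem-S}
Let $f\in\Sjo(E)$ and $Q>0$.
\begin{enumerate}
\item[(i)] $S_Af(x)$ is jointly continuous in $(A,x)$, and
\begin{equation}\label{eq-parseval}
S_Af(x)=\det(I-iQA)^{1/2}\int_E e^{\frac i2A\xi\cdot\xi}\,V_Qf(x-A\xi,\xi)\,d\xi .
\end{equation}
\item[(ii)] If $\phi=\hat\sigma$ and $\phi(0)=1$, then $\|S_A(f\phi_\veps)\|_\infty\le|\sigma|(E)\|S_Af\|_\infty$, and $S_A(f\phi_\veps)\to S_Af$ pointwise as $\veps\downarrow0$.
\item[(iii)] If $K\colon G\to E$ is linear and $A'$ is symmetric on $G$, then $S_{A'}(f\circ K)=(S_{KA'K^*}f)\circ K$.
\item[(iv)] For $C\ge0$, the function $s+it\mapsto S_{A+tC}H_{sC}f(x)$ is continuous for $s\ge0$ and holomorphic for $s>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R_Af(x)$ be the right-hand side of \eqref{eq-parseval}. By \eqref{eq-norm} it is bounded in $x$ and jointly continuous in $(A,x)$. The Gabor transform of $y\mapsto e^{i\eta\cdot y}f(y)$ is $e^{i\eta\cdot x}V_Qf(x,\xi-\eta)$. A translation in $\xi$ and Fubini's theorem therefore give
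\begin{equation}\label{eq-mod}
R_A(f\hat\sigma)(x)=\int e^{i\eta\cdot x-\frac i2A\eta\cdot\eta}\,R_Af(x-A\eta)\,d\sigma(\eta).
\end{equation}
This proves (ii) with $R_A$ in place of $S_A$.

Since $V_Q1(x,\xi)=p_Q(\xi)$, we have $R_A1=1$. Thus \eqref{eq-mod} shows that $R_A=S_A$ on $\FM(E)$. If $\vp\in\cS(E)$, then $f\vp\in\FM(E)$. Indeed, $f\vp$ is a constant multiple of
\[
\int_E[fg_Q(\cdot-x)]\,[\vp g_Q(\cdot-x)]\,dx,
\]
where the first factor is bounded in $\FM(E)$ and the $\FM$ norm of the second decays rapidly in $x$. Taking $\vp(0)=1$ and letting $\veps\downarrow0$ in $R_A(f\vp_\veps)=S_A(f\vp_\veps)$, we obtain $R_Af=S_Af$ in $\cS'$. This proves (i) and (ii).

Statement (iii) and the holomorphy in (iv) are immediate for $f\in\FM(E)$. They pass from $f\vp_\veps$ to $f$ by (ii), because $S_A$ commutes with $H_C$ and the convergence is pointwise and locally bounded. The continuity in (iv) follows from (i).
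\end{proof}

Suppose now that $Q\ge0$ on $\cH$, that $\|f\|_Q<\infty$, and that $A$ is self-adjoint of finite rank. We define $S_Af(x)$ on any $E$ containing $x$ and $\Ran A$; by (iii) the choice of $E$ is immaterial. Applying \eqref{eq-parseval} with $Q_E+\delta I$ and letting $\delta\downarrow0$, we find
\begin{equation}\label{eq-bound}
\|S_Af\|_\infty\le\det\big(I+(Q^{1/2}AQ^{1/2})^2\big)^{1/4}\|f\|_Q .
\end{equation}
Since $1+\lambda^2\le\min\{e^{\lambda^2},e^{2|\lambda|}\}$, this implies
\begin{equation}\label{eq-bound2}
\|S_Af\|_\infty\le\min\Big\{e^{\frac14\|A\|^2\|Q\|_\HS^2},\ e^{\frac12\|A\|\tr Q}\Big\}\|f\|_Q .
\end{equation}

For $T$ symmetric and invertible on $E$, the explicit convolution kernel of $S_{T^{-1}}$ gives
\begin{equation}\label{eq-kernel}
(2\pi i)^{-n/2}\int_E e^{\frac i2Ty\cdot y}f(y)\vp_\veps(y)\,dy=(\det T)^{-1/2}S_{T^{-1}}(f\vp_\veps)(0).
\end{equation}
Here $(\det T)^{-1/2}=(-i)^{\iota}|\det T|^{-1/2}$, where $\iota$ is the number of negative eigenvalues of $T$. In particular, by Lemma \ref{lem-S}(ii),
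\begin{equation}\label{eq-fresnel}
\widetilde{\int_E}e^{\frac{i}{2\hbar}|y|^2}f(x+y)\,dy=S_{\hbar P_E}f(x),\qquad x\in\cH .
\end{equation}

\section{Fresnel integrability in finite dimension}

In this section $\hbar=1$; the general case follows by a dilation. A function for which all the integrals in \eqref{eq-def} exist is a temperate distribution. We may therefore consider any $f\in\cS'(\rd)$ and read those integrals as pairings.

Say that $u\in\cS'(\rd)$ is \emph{summable to $c$} if $\lan u,\vp_\veps\ran\to c\,\vp(0)$ for every $\vp\in\cS(\rd)$. In that case the functionals $\vp\mapsto\lan u,\vp_\veps\ran$, $0<\veps\le1$, are equicontinuous by the Banach--Steinhaus theorem. Consider the smooth function of polynomial growth
\[
\Psi_f(\xi)\coloneqq(1-i)^{d/2}e^{\frac i2|\xi|^2}\,V_If(-\xi,\xi).
\]

\begin{lemma}\label{lem-sum}
A distribution $f\in\cS'(\rd)$ has Fresnel integral $c$ if and only if $\Psi_f$ is summable to $c$.
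\end{lemma}

\begin{proof}
Put $u=(2\pi i)^{-d/2}e^{i|\cdot|^2/2}f$. Expanding the square gives $\Psi_f(-\xi)=(u*\theta)(\xi)$, where
\[
\theta(y)=\Big(\frac{1+i}{2\pi}\Big)^{d/2}e^{-(1+i)|y|^2/2},\qquad\int\theta=1 .
\]
We must show that $u$ is summable to $c$ if and only if $u*\theta$ is.

We have $\lan u*\theta,\vp_\veps\ran=\lan u,(\vp^{(\veps)})_\veps\ran$, where $\vp^{(\veps)}=\int\vp(\cdot+\veps y)\theta(y)dy\to\vp$ in $\cS$. By equicontinuity, summability passes from $u$ to $u*\theta$. This argument applies to any Schwartz function of integral one.

Conversely, suppose that $u*\theta$ is summable to $c$. Choose $\rho\in\cS$ with $\hat\rho\hat\theta=1$ near $0$. Then $u*\theta*\rho$ is summable to $c$. The difference $u-u*\theta*\rho$ is summable to $0$, because $(1-\hat\rho\hat\theta)\,\veps^{-d}\psi(\cdot/\veps)\to0$ in $\cS$ for every $\psi\in\cS$.
\end{proof}

\subsection{The characterization}

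\begin{theorem}\label{thm-char}
A distribution $f\in\cS'(\rd)$ is Fresnel integrable, with integral $c$, if and only if for some integer $k\ge1$
\begin{equation}\label{eq-riesz}
\int_{\rd}\Psi_f(\xi)\,(r^2-|\xi-b|^2)_+^k\,d\xi=c\,(r^2-|b|^2)_+^k+o\big((r+|b|)^{2k}\big)
\end{equation}
as $r+|b|\to\infty$, with $r>0$ and $b\in\rd$.
\end{theorem}

\begin{proof}
Let $v=\Psi_f-c\delta_0$, and define the measures $v_\lambda$ by $\lan v_\lambda,\vp\ran=\lan v,\vp(\cdot/\lambda)\ran$. By Lemma \ref{lem-sum}, $f$ has integral $c$ exactly when $v_\lambda\to0$ in $\cS'$ as $\lambda\to\infty$. Set
\[
K_{b,r}(\xi)=(r^2-|\xi-b|^2)_+^k,\qquad\omega(b,r)=(r+|b|)^{-2k}\lan v,K_{b,r}\ran .
\]
Condition \eqref{eq-riesz} says that $\omega$ vanishes at infinity. By homogeneity,
\begin{equation}\label{eq-hom}
\lan v_\lambda,K_{b,r}\ran=(r+|b|)^{2k}\omega(\lambda b,\lambda r).
\end{equation}

Suppose that $v_\lambda\to0$. By equicontinuity and mollification there is $N$ such that the $v_\lambda$, $\lambda\ge1$, are uniformly bounded on the space of $C^N$ functions supported in the closed unit ball, and tend to zero pointwise on it. The convergence is then uniform on relatively compact subsets of this space. For $k=N+2$ the family $\{K_{b,r}:r+|b|=1\}$ is bounded in $C^{N+1}$, hence relatively compact. Now \eqref{eq-hom} gives \eqref{eq-riesz}.

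Conversely, assume \eqref{eq-riesz}. Then $\omega$ is bounded, since $|\omega(b,r)|\le|v|(\{|\xi|\le r+|b|\})$. Choose $r_0>0$ such that $\widehat{K_{0,1}}$ has no zero in $\{|\eta|\le2r_0\}$, and put $r_j=2^{-j}r_0$. Let $1=\sum_{j\ge0}\chi_j$ be a standard dyadic partition of unity, with $\chi_j$ supported in $\{|\eta|\le2^{j+1}\}$ and, for $j\ge1$, in $\{|\eta|\ge2^{j-1}\}$. Given $\vp\in\cS$, define $\psi_j$ by
\[
\hat\psi_j(\eta)=\frac{\chi_j(\eta)\hat\vp(\eta)}{r_j^{2k+d}\,\widehat{K_{0,1}}(r_j\eta)} .
\]
Every Schwartz seminorm of $\psi_j$ decays faster than any power of $2^{-j}$, and $\vp=\sum_j\psi_j*K_{0,r_j}$. Therefore
\[
\lan v_\lambda,\vp\ran=\sum_j\int_{\rd}\psi_j(b)\,(r_j+|b|)^{2k}\,\omega(\lambda b,\lambda r_j)\,db\to0
\]
by dominated convergence.
\end{proof}

\subsection{Weighted modulation spaces}
Let $m>0$ be a continuous weight on $\bR^{2d}$ with $m(z+w)\le Cm(z)(1+|w|)^s$ for some $C,s$. The space $M^{p,q}_m(\rd)$ is defined by the condition $mV_If\in L^q_\xi(L^p_x)$. We write $q'$ for the exponent conjugate to $q$.

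\begin{corollary}\label{cor-mod}
If $\Psi_f\in L^1(\rd)$, then $f$ is Fresnel integrable, with integral $\int\Psi_f$. For $1\le p,q\le\infty$, all elements of $M^{p,q}_m(\rd)$ are Fresnel integrable if and only if $\xi\mapsto1/m(-\xi,\xi)$ belongs to $L^{q'}(\rd)$.
\end{corollary}

\begin{proof}
The first claim follows from Lemma \ref{lem-sum}. If the condition on $m$ holds, the inclusion $M^{p,q}_m\subset M^{\infty,q}_m$ \cite[Theorem 12.2.2]{Gro} and H\"older's inequality give $\Psi_f\in L^1$.

If it fails, then $(1/m(-j,j))_{j\in\mathbb Z^d}\notin\ell^{q'}$. Hence there are $c_j\ge0$ with $(c_jm(-j,j))\in\ell^q$ and $\sum c_j=\infty$. Fix a nonzero $\chi\in C_c^\infty$ with $\chi\ge0$, and set
\[
f(y)=e^{-i|y|^2/2}\sum_jc_j\chi(y+j).
\]
Up to a unimodular constant, the $j$-th term is $c_j$ times the phase space shift of $e^{-i|\cdot|^2/2}\chi$ by $(-j,j)$. Gabor synthesis with a Schwartz window maps $\ell^{p,q}_m$ into $M^{p,q}_m$ \cite[Theorem 12.2.4]{Gro}, so $f\in M^{p,q}_m$. For Gaussian $\vp$ the integrals in \eqref{eq-def} diverge, by monotone convergence.
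\end{proof}

The first claim contains the integrability of both $\Sjo$ and $\mathcal F\Sjo$, proved in \cite[Theorems 3.4 and 3.6]{MNT}. The second shows that for $m=1$ the only admissible exponent is $q=1$.

\section{The heat flow in infinite dimension}

Throughout this section $Q\ge0$ is an injective Hilbert--Schmidt operator on $\cH$, and $\|f\|_Q=1$. For $B\in\cP$ we put
\begin{gather*}
\beta(B)=\|Q^{1/2}BQ^{1/2}\|_\HS,\qquad C(B)=(I+BQ)^{-1}B,\\
w_B(\xi)=\det(I+QB)^{1/2}e^{-B\xi\cdot\xi/2},\qquad J(B)=\|H_{C(B)}f\|_{Q+QBQ}.
\end{gather*}
Since $\beta(B)^2=\tr(BQBQ)\le\|BQ\|_\HS^2$, we have $\beta(B_k)\to0$ whenever $B_k\to0$ strongly.

The operator $C(B)$ belongs to $\cP$. On any $E\supset\Ran B$,
\begin{equation}\label{eq-CB}
C(B)=Q_E^{-1}-(Q_E+Q_EBQ_E)^{-1}.
\end{equation}
Thus $C(B)$ increases with $B$. By Lemma \ref{lem-norm}(iii), \emph{$J$ is decreasing, and $J\le J(0)=1$}.

Finally, every $C\in\cP$ with $\beta(C)\le1/2$ equals $C(B)$ for
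\begin{equation}\label{eq-inverse}
B=C^{1/2}(I-C^{1/2}QC^{1/2})^{-1}C^{1/2},\qquad C\le B\le2C,
\end{equation}
as one sees from the identity $B(I-QC)=C$.

\subsection{A dimension-free inequality}
On $E$ we write $\nu_E(\xi)=\sup_{x\in E}|V_{Q_E}f(x,\xi)|$, so that $\int_E\nu_E\le1$. The next lemma shows that the heat flow, combined with a suitable change of window, multiplies this majorant exactly by $w_B$.

\begin{lemma}\label{lem-heat}
Let $B\in\cP$, $E\supset\Ran B$, $T=I+Q_EB$ and $Q'=TQ_E=(Q+QBQ)_E$. Then
\begin{equation}\label{eq-heat}
\det T\;V_{Q'}(H_{C(B)}f)(x,T\xi)=w_B(\xi)\,V_{Q_E}f(x,\xi),\qquad x,\xi\in E .
\end{equation}
Consequently $\int_Ew_B\nu_E$ increases to $J(B)$ as $E$ increases.
\end{lemma}

\begin{proof}
Let $F(\zeta)=\int_Ef(y)p_{Q_E^{-1}}(\zeta-y)dy$ be the entire extension of $H_{Q_E^{-1}}f$. Completing the square gives the usual Bargmann representation
\begin{equation}\label{eq-barg}
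V_{Q_E}f(x,\xi)=p_{Q_E}(\xi)\,F(x-iQ_E^{-1}\xi).
\end{equation}
By \eqref{eq-CB}, the pair $(H_{C(B)}f,Q')$ gives rise to the same function $F$ as the pair $(f,Q_E)$. Moreover $Q'^{-1}T=Q_E^{-1}$ and $\det T\,p_{Q'}(T\xi)=w_B(\xi)p_{Q_E}(\xi)$. This proves \eqref{eq-heat}.

Taking the supremum of the modulus in $x$ and integrating, we obtain $\int_Ew_B\nu_E=\|(H_{C(B)}f)|_E\|_{Q'}$. The last assertion follows from Lemma \ref{lem-norm}(i).
\end{proof}

\begin{proposition}\label{prop-key}
If $B\in\cP$ and $\beta=\beta(B)\le1/2$, then
\[
\|H_{C(B)}f-f\|_{2Q}\le\beta+\big(1+e^{\beta^2/2}-2J(B)\big)^{1/2}+\sqrt5\,\big(1-e^{-\beta^2/2}J(BQB)\big)^{1/2}.
\]
\end{proposition}

\begin{proof}
Fix $E\supset\Ran B$ and write $Q$, $\nu$ for $Q_E$, $\nu_E$. This changes neither $\beta$ nor the operator $B'=BQB$. Multiplying a window by $g_R$ convolves the Gabor transform with $p_R$ in the frequency variable. Hence, by \eqref{eq-heat},
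\[
V_{2Q}(H_{C(B)}f-f)(x,\zeta)=\int_EV_Qf(x,\xi)\big[w_B(\xi)\,p_{Q-QBQ}(\zeta-T\xi)-p_Q(\zeta-\xi)\big]d\xi .
\]
It follows that
\begin{equation}\label{eq-split}
\|(H_{C(B)}f-f)|_E\|_{2Q}\le\int_E|w_B-1|\,\nu+\int_E\tau\,\nu,
\end{equation}
where $\tau(\xi)=\|p_{Q-QBQ}(\cdot-QB\xi)-p_Q\|_{L^1}$.

Consider the first term. The inequality $(1+\lambda)^2\le(1+2\lambda)e^{\lambda^2}$, $\lambda\ge0$, gives $w_B^2\le e^{\beta^2/2}w_{2B}$. Also $\int w_{2B}\nu\le J(2B)\le1$. By the Cauchy--Schwarz inequality,
\[
\Big(\int_E|w_B-1|\,\nu\Big)^2\le\int_E(w_B-1)^2\nu\le1+e^{\beta^2/2}-2\int_Ew_B\nu .
\]

For the second term we use Pinsker's inequality: $\|p-\tilde p\|_{L^1}^2\le2\int p\log(p/\tilde p)$ for probability densities $p,\tilde p$. Let $\lambda_j\in[0,1/2]$ be the eigenvalues of $Q^{1/2}BQ^{1/2}$. Computing the relative entropy of the two Gaussians, we get
\[
\tau(\xi)^2\le\sum_j\big(-\lambda_j-\log(1-\lambda_j)\big)+B'\xi\cdot\xi\le\beta^2+B'\xi\cdot\xi .
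\]
As $\tau\le2$, we have $\tau\le\beta+\min\{4,B'\xi\cdot\xi\}^{1/2}$. Now $\min\{4,r\}\le5(1-e^{-r/2})$ for $r\ge0$, and $\det(I+QB')\le e^{\tr QB'}=e^{\beta^2}$. Therefore
\[
\min\{4,B'\xi\cdot\xi\}\le5\big(1-e^{-\beta^2/2}w_{B'}(\xi)\big),
\]
and the Cauchy--Schwarz inequality gives
\[
\int_E\tau\,\nu\le\beta+\sqrt5\,\Big(1-e^{-\beta^2/2}\int_Ew_{B'}\nu\Big)^{1/2}.
\]
Insert the two bounds in \eqref{eq-split} and let $E$ increase, using Lemma \ref{lem-heat}.
\end{proof}

\subsection{From pointwise continuity to continuity in norm}

\begin{proposition}\label{prop-cont}
Suppose that, for every exhaustion $(P_k)$ and every $x\in\cH$,
\begin{equation}\label{eq-weak}
\lim_{s\downarrow0}\,\limsup_{k\to\infty}|H_{sP_k}f(x)-f(x)|=0 .
\end{equation}
Then
\begin{equation}\label{eq-strong}
\|H_{C_k}f-f\|_{2Q}\to0\quad\text{whenever $C_k\in\cP$ and $C_k\to0$ strongly.}
\end{equation}
\end{proposition}

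\begin{proof}
\textbf{Step 1.} \emph{If $B_j\in\cP$ and $\|B_j\|\to0$, then $J(B_j)\to1$.}

Choose positive numbers $s_j\to0$ with $s_j\ge\|B_j\|$, and an exhaustion with $\Ran B_j\subset P_j\cH$. Fix $G\subset\cH$. By \eqref{eq-weak}, the reverse Fatou lemma and dominated convergence, there are $k_j\ge j$ such that
\[
\int_G|H_{s_jP_{k_j}}f-f|\,d\cN_{P_G}\to0 .
\]
For large $j$, \eqref{eq-inverse} provides $B_j'$ with $C(B_j')=s_jP_{k_j}$ and $B_j\le s_jP_{k_j}\le B_j'\le2s_jI$. Since $J$ is decreasing,
\[
J(B_j)\ge J(B_j')\ge\big\|(H_{s_jP_{k_j}}f)|_G\big\|_{(Q+QB_j'Q)_G}.
\]
Lemma \ref{lem-norm}(iv) gives $\liminf_j J(B_j)\ge\|f|_G\|_{Q_G}$. The supremum of the right-hand side over $G$ is $1$.

\textbf{Step 2.} \emph{If $B_k\in\cP$ and $B_k\to0$ strongly, then $J(B_k)\to1$.}

Otherwise, after passing to a subsequence, $J(B_k)\le1-\delta$ for some $\delta>0$ and all $k$. We have $\tr(B_kR)\to0$ for every trace class operator $R$. Thus $B_k\to0$ weakly in the Banach space of compact operators. By Mazur's lemma there are finite convex combinations
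\[
\bar B_j=\sum_{k\ge j}\alpha_{jk}B_k\quad\text{with}\quad\|\bar B_j\|\to0 .
\]
Let $b_j=\sup_{k\ge j}\beta(B_k)$, which tends to zero. For every $B\in\cP$,
\[
\tr QB-\tfrac12\beta(B)^2\le\log\det(I+QB)\le\tr QB .
\]
Together with the inequality between geometric and arithmetic means, this yields
\[
e^{-b_j^2/4}\,w_{\bar B_j}\le\prod_kw_{B_k}^{\alpha_{jk}}\le\sum_k\alpha_{jk}w_{B_k}.
\]
By Lemma \ref{lem-heat}, $J(\bar B_j)\le e^{b_j^2/4}(1-\delta)$. This contradicts Step 1.

\textbf{Step 3.} \emph{Conclusion.}

Let $C_k\to0$ strongly. For large $k$, write $C_k=C(B_k)$ with $0\le B_k\le2C_k$, by \eqref{eq-inverse}. Both $B_k$ and $B_kQB_k$ tend to zero strongly. Step 2 and Proposition \ref{prop-key} give \eqref{eq-strong}.
\end{proof}

\section{Fresnel integrability in infinite dimension}

\begin{definition}
Let $Q\ge0$ be injective. The Sj\"ostrand class $\Sjo_Q(\cH)$ consists of the functions $f\colon\cH\to\bC$ such that $\|f\|_Q<\infty$ and
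\begin{equation}\label{eq-C}
\lim_{C\in\cP,\ \|C\|\to0}H_Cf(x)=f(x)\qquad\text{for every }x\in\cH .
\end{equation}
\end{definition}

This is a Banach space, by Lemma \ref{lem-norm}(iii)--(iv) and because \eqref{eq-C} is preserved by uniform limits. In finite dimension \eqref{eq-C} is automatic, and we recover the usual Sj\"ostrand class.

Condition \eqref{eq-C} holds on $\FM(\cH)$ by dominated convergence. It also holds for every bounded function that is continuous in the Sazonov topology. Indeed, suppose that $R$ is Hilbert--Schmidt and that $|f(x+y)-f(x)|\le\delta$ whenever $|Ry|<1$. Then Chebyshev's inequality gives
\[
|H_Cf(x)-f(x)|\le\delta+2\|f\|_\infty\|R\|_\HS^2\|C\| .
\]
In particular \eqref{eq-C} holds for bounded continuous cylinder functions.

\subsection{Main results}

\begin{theorem}\label{thm-main}
Let $Q\ge0$ be injective and Hilbert--Schmidt, and let $\|f\|_Q<\infty$. The following are equivalent.
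\begin{enumerate}
\item[(a)] $f\in\Sjo_Q(\cH)$.
\item[(b)] For all $x\in\cH$ and $\hbar>0$ the Fresnel integral
\[
I_\hbar f(x)=\widetilde{\int_\cH}e^{\frac{i}{2\hbar}|y|^2}f(x+y)\,dy
\]
exists, and $I_\hbar f(x)\to f(x)$ as $\hbar\downarrow0$.
\item[(c)] For every strongly convergent sequence $(A_k)$ of self-adjoint operators of finite rank, $S_{A_k}f$ converges uniformly on $\cH$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $\|f\|_Q=1$. Clearly (a) implies \eqref{eq-weak}, and \eqref{eq-strong} implies (a). By Proposition \ref{prop-cont}, these three conditions are equivalent.

\emph{\eqref{eq-strong} implies} (c). We first show that
\begin{equation}\label{eq-incr}
\|S_{A_k+C_k}f-S_{A_k}f\|_\infty\to0
\end{equation}
whenever $(A_k)$ is a bounded sequence of self-adjoint operators of finite rank and $C_k\in\cP$ tends to zero strongly. Take any points $x_k\in\cH$ and set
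\[
v_k(s+it)=S_{A_k+tC_k}H_{sC_k}f(x_k)-S_{A_k}f(x_k).
\]
By Lemma \ref{lem-S}(iv) and \eqref{eq-bound2}, these functions are holomorphic and locally uniformly bounded in the half-plane $s>0$. For fixed $s>0$ and $t\in\bR$,
\[
v_k(s+it)-v_k(it)=S_{A_k+tC_k}(H_{sC_k}f-f)(x_k)\to0,
\]
by \eqref{eq-strong} and by \eqref{eq-bound2} applied with $2Q$.

As $v_k(0)=0$, the case $t=0$ shows that $v_k\to0$ on the positive real axis. Vitali's theorem gives $v_k(1+i)\to0$. The case $s=t=1$ then gives $v_k(i)\to0$. Since the $x_k$ are arbitrary, \eqref{eq-incr} follows.

Now let $(A_k)$ converge strongly, and let $k_j,l_j\to\infty$. Split $D_j=A_{k_j}-A_{l_j}$ into its positive and negative parts $D_j^\pm\in\cP$. They tend to zero strongly, because $|D_j^\pm x|\le|D_jx|$. Since
\[
A_{k_j}+D_j^-=A_{l_j}+D_j^+,
\]
two applications of \eqref{eq-incr} give $\|S_{A_{k_j}}f-S_{A_{l_j}}f\|_\infty\to0$. Thus $(S_{A_k}f)$ is uniformly Cauchy.

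(c) \emph{implies} (b). Interlacing two sequences shows that the limit in (c) depends only on the strong limit of $(A_k)$. By \eqref{eq-fresnel}, $I_\hbar f(x)$ therefore exists. Given $\hbar_j\downarrow0$ and an exhaustion, choose $k_j$ with $|I_{\hbar_j}f(x)-S_{\hbar_jP_{k_j}}f(x)|<1/j$. Since $\hbar_jP_{k_j}\to0$, we get $I_{\hbar_j}f(x)\to S_0f(x)=f(x)$.

(b) \emph{implies \eqref{eq-weak}}. Fix $x$ and an exhaustion, and put
\[
u_k(s+it)=S_{tP_k}H_{sP_k}f(x)-f(x).
\]
These functions are holomorphic in the half-disc $U=\{|z|<1,\ \operatorname{Re}z>0\}$ and continuous on its closure. They are bounded there by a constant $M$ independent of $k$. Moreover $u_k(it)\to I_tf(x)-f(x)$ for $t>0$.

Let $\omega$ be the harmonic measure of $U$ at $1/2$, and let $\vartheta>0$ be its mass on the open segment from $0$ to $i$. For $0<s\le1/2$, subharmonicity gives $\log|u_k(s)|\le\int\log|u_k(2sz)|\,d\omega(z)$. By the reverse Fatou lemma,
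\[
\limsup_{k\to\infty}|u_k(s)|\le M^{1-\vartheta}\sup_{0<t\le2s}|I_tf(x)-f(x)|^{\vartheta}.
\]
The right-hand side tends to zero with $s$.
\end{proof}

To prove optimality we use the following result \cite[Theorem 4.1]{MNT}: for $Q>0$ on $E$, the functional $h\mapsto S_{\hbar I}h(0)$ on $(\Sjo(E),\|\cdot\|_Q)$ has norm exactly $\det(I+\hbar^2Q^2)^{1/4}$.

\begin{theorem}\label{thm-sharp}
Let $Q\ge0$ be injective and let $\hbar>0$. All functions in $\Sjo_Q(\cH)$ are Fresnel integrable if and only if $Q$ is Hilbert--Schmidt. In that case
\[
\sup_{f\in\Sjo_Q(\cH),\ \|f\|_Q\le1}\Big|\widetilde{\int_\cH}e^{\frac{i}{2\hbar}|x|^2}f(x)\,dx\Big|=\det(I+\hbar^2Q^2)^{1/4}.
\]
\end{theorem}

\begin{proof}
Given $E$, the map $\Pi=Q_E^{-1}P_EQ$ is the projection onto $E$ that is orthogonal for the form $Qx\cdot y$. Hence $\Pi^*Q_E\Pi\le Q$. By Lemma \ref{lem-norm}, each $h\in\Sjo(E)$ has the extension $h\circ\Pi\in\Sjo_Q(\cH)$, with the same norm. The functional $f\mapsto S_{\hbar P_E}f(0)$ on $\Sjo_Q(\cH)$ therefore has norm
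\[
\det(I+\hbar^2Q_E^2)^{1/4}\ge(1+\hbar^2\|Q_E\|_\HS^2)^{1/4}.
\]

If $Q$ is not Hilbert--Schmidt, these norms tend to infinity along any exhaustion. The uniform boundedness principle then yields $f\in\Sjo_Q(\cH)$ whose approximating integrals are unbounded.

If $Q$ is Hilbert--Schmidt, integrability follows from Theorem \ref{thm-main}. The upper bound holds because $\det(I+\hbar^2Q_E^2)\le\det(I+\hbar^2Q^2)$, by the min-max principle. For the lower bound, let $E$ be spanned by the first $n$ eigenvectors of $Q$. Then $\Pi=P_E$, and by Lemma \ref{lem-S}(iii) the integral of $h\circ P_E$ over $\cH$ is $S_{\hbar I}h(0)$. The supremum is thus at least $\det(I+\hbar^2Q_E^2)^{1/4}$, and we let $n$ increase.
\end{proof}

\subsection{Examples}
Here $\dim\cH=\infty$, and $Q\ge0$ is injective and Hilbert--Schmidt.

\begin{remark}
The class $\Sjo_Q(\cH)$ contains $\FM(\cH)$ contractively. For diagonal $Q$ on $\ell^2$ it contains isometrically the completion $\overline{\mathcal C_0}$ of the cylinder functions studied in \cite{MNT}, by the first paragraph of the last proof. If $h\in\Sjo(\bR)$ and $k\in\cH$, then $h(k\cdot x)$ belongs to $\Sjo_{Q+k\otimes k}(\cH)$, by Lemma \ref{lem-norm}. Thus Theorem \ref{thm-main} covers the three infinite dimensional classes of \cite{MNT}, now along every exhaustion.
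\end{remark}

\begin{example}
The function $f(x)=\cos|Q^{3/2}x|$ lies in none of those classes. Its restriction to a three dimensional subspace is $\cos|x|$ in suitable linear coordinates, so $f\notin\FM(\cH)$ by \cite[Example 3.5]{MNT}. It takes both values $\pm1$ on every subspace of finite codimension, so it is not a uniform limit of cylinder functions.

Nevertheless $f\in\Sjo_Q(\cH)$. It is continuous in the Sazonov topology. On each $E$ it has an entire extension with $|f(x+iy)|\le e^{|Q^{3/2}y|}$, and the function $F$ in \eqref{eq-barg} inherits this bound. Hence $\|f|_E\|_{Q_E}\le\mathbb E\,e^{|QZ|}$, where $Z$ is a standard Gaussian vector in $Q^{1/2}E$. Put $\rho=\|Q\|_\HS$. The covariance of $QZ$ has trace at most $\rho^2$, so
\[
\mathbb E\,e^{|QZ|}\le e^{\rho^2}\,\mathbb E\,e^{|QZ|^2/4\rho^2}\le\sqrt2\,e^{\rho^2}.
\]
\end{example}

\begin{example}
Condition \eqref{eq-C} cannot be replaced by continuity in the norm topology of $\cH$. Suppose that the eigenvalues $q_j$ of $Q$ are not summable. The function $g_Q$ is norm continuous, and $\|g_Q\|_Q=1$. Its approximating integrals along the eigenvectors of $Q$ are $\prod_{j\le n}(1+i\hbar q_j)^{-1/2}$. Their moduli have a positive limit, while their arguments tend to $-\infty$ with increments tending to zero. Hence $g_Q$ is not Fresnel integrable.
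\end{example}

\section{Application to Feynman path integrals}

We take $\hbar=1$ again. Let $\cH_t$ be the Cameron--Martin space of paths $\gamma\in H^1([0,t];\rd)$ with $\gamma(t)=0$, normed by $|\gamma|^2=\int_0^t|\dot\gamma(s)|^2ds$. Let $\Omega$ be a positive semidefinite $d\times d$ matrix such that $\cos(t\Omega)$ is invertible. For $x\in\rd$ set
\[
W(y)=\tfrac12|\Omega y|^2+V(y),\qquad\Phi_x(\gamma)=e^{-i\int_0^tW(\gamma(s)+x)\,ds}\,\psi_0(\gamma(0)+x).
\]
The Elworthy--Truman formula \cite{ELT,AlBr,Maz} states that, for real $V\in\FM(\rd)$ and $\psi_0\in\FM(\rd)\cap L^2(\rd)$, the function $\Phi_x$ is Fresnel integrable and
\begin{equation}\label{eq-ET}
\widetilde{\int_{\cH_t}}e^{\frac i2|\gamma|^2}\Phi_x(\gamma)\,d\gamma=\big(e^{-it(-\frac12\Delta+W)}\psi_0\big)(x)\qquad\text{for a.e. }x .
\end{equation}

\begin{theorem}\label{thm-path}
If $V,\psi_0\in\Sjo(\rd)$, then $\Phi_x$ is Fresnel integrable on $\cH_t$ for every $x\in\rd$. If moreover $V$ is real and $\psi_0\in L^2(\rd)$, then \eqref{eq-ET} holds.
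\end{theorem}

\begin{proof}
Define the self-adjoint operator $L$ by $L\gamma\cdot\gamma=\int_0^t|\Omega\gamma(s)|^2ds$. It is of trace class. The kernel of $I-L$ consists of the paths $\cos(s\Omega)\gamma(0)$ that vanish at $s=t$, so $I-L$ is invertible. Put
\[
\ell(\gamma)=\int_0^t\big(\Omega^2x\cdot\gamma(s)+\tfrac12|\Omega x|^2\big)ds,\qquad\Delta_n=\{0<s_1<\dots<s_n<t\}.
\]
Expanding the exponential of $V$ gives the uniformly convergent series
\begin{gather*}
\Phi_x(\gamma)=e^{-\frac i2L\gamma\cdot\gamma}\sum_{n\ge0}(-i)^n\int_{\Delta_n}f_s(\gamma)\,ds,\\
f_s(\gamma)=e^{-i\ell(\gamma)}\psi_0(\gamma(0)+x)\prod_{j=1}^nV(\gamma(s_j)+x).
\end{gather*}

We choose a window adapted to each term. Let $Q_s\gamma\cdot\gamma=\sum_{j=0}^n|\gamma(s_j)|^2$, with $s_0=0$. Then $\tr Q_s=d\sum_j(t-s_j)\le(n+1)dt$. Lemma \ref{lem-norm} gives $\|f_s\|_{Q_s}\le\|\psi_0\|_I\|V\|_I^n$. By \eqref{eq-bound2},
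\begin{equation}\label{eq-dyson}
\|S_Af_s\|_\infty\le e^{\frac12(n+1)dt\|A\|}\,\|\psi_0\|_I\|V\|_I^n
\end{equation}
for every self-adjoint $A$ of finite rank. Since $\Delta_n$ has volume $t^n/n!$, this bound justifies each passage to the limit below by dominated convergence.

Let $(P_k)$ be an exhaustion. Then $P_kLP_k\to L$ in trace norm. Hence $T_k=I-P_kLP_k$ is invertible for large $k$ and has as many negative eigenvalues as $I-L$. Moreover $\det T_k\to\det(I-L)$, and $A_k=T_k^{-1}P_k$ tends strongly to $A=(I-L)^{-1}$. By \eqref{eq-kernel} and Lemma \ref{lem-S}(ii), the Fresnel integral of $\Phi_x$ over $P_k\cH_t$ exists and equals
\[
(\det T_k)^{-1/2}\sum_{n\ge0}(-i)^n\int_{\Delta_n}S_{A_k}f_s(0)\,ds .
\]

Write $f_s(\gamma)=h_n(K_s\gamma+b_n)$, where $K_s$ is linear and
\begin{gather*}
K_s\gamma+b_n=(\gamma(s_0)+x,\dots,\gamma(s_n)+x,\ell(\gamma)),\\
h_n(y_0,\dots,y_n,r)=\psi_0(y_0)V(y_1)\cdots V(y_n)e^{-ir}.
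\end{gather*}
By Lemma \ref{lem-S}(iii), $S_{A_k}f_s(0)=S_{K_sA_kK_s^*}h_n(b_n)$. The matrices $K_sA_kK_s^*$ converge to $K_sAK_s^*$. By Lemma \ref{lem-S}(i), the approximating integrals therefore converge to
\begin{equation}\label{eq-series}
\det(I-L)^{-1/2}\sum_{n\ge0}(-i)^n\int_{\Delta_n}S_{K_sAK_s^*}h_n(b_n)\,ds .
\end{equation}
This value does not depend on the exhaustion, which proves the first claim.

For the second, replace $V$ and $\psi_0$ by $V\vp_\veps$ and $\psi_0\vp_\veps$, with $\vp=g_I$. These functions belong to $\FM(\rd)$, as shown in the proof of Lemma \ref{lem-S}, so \eqref{eq-ET} holds for them. Their norms do not exceed those of $V$ and $\psi_0$, by Lemma \ref{lem-norm}.

The replacement multiplies $h_n$ by $\phi_\veps$, where $\phi$ is the Fourier transform of a probability measure. By Lemma \ref{lem-S}(ii) and \eqref{eq-dyson}, the corresponding series converge to \eqref{eq-series} for every $x$ as $\veps\downarrow0$. On the other hand, the multiplication operators $V\vp_\veps$ are uniformly bounded and converge strongly to $V$, while $\psi_0\vp_\veps\to\psi_0$ in $L^2$. The right-hand sides of \eqref{eq-ET} thus converge in $L^2$ to $e^{-it(-\frac12\Delta+W)}\psi_0$. The two limits agree almost everywhere.
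\end{proof}

\end{document}
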